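# Forecast of winter monsoon rainfall in India with maximal index of agreement: exact solutions for the regression and neurocomputing approaches

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chattopadhyay, Chattopadhyay and Jain forecast Indian winter monsoon rainfall from earlier rainfall and sea surface temperature (SST) anomalies. They obtained a Willmott's index of 0.724 with an artificial neural network and 0.672 with an exponential regression. In the present paper, the forecast that maximizes this index is derived exactly. First, every least-squares forecast is shown to admit an explicit improvement whose guaranteed size is best possible. If the published regression is a converged least-squares fit to the scored cases, this lifts its index to at least 0.734, above that of the network. Second, the globally optimal linear model, or network output layer, is given by a finite formula. This settles a problem left open by Tyralis and Papacharalampous (2025). The fit takes O(N log N) operations for one predictor and N cases, and is NP-hard when the number of predictors is unrestricted. Third, the best forecast among all functions of the predictors is found in closed form, together with the exact trade-off between the index and the mean squared error. The results are analytical, and no new hindcast is reported.

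## 1. Introduction

Winter monsoon rainfall over India varies strongly from year to year, and SST anomalies are among its usual predictors. Chattopadhyay *et al* (2010), hereafter CCJ, predicted the November–January mean rainfall from six quantities of the preceding season, namely three monthly rainfall amounts and three monthly SST anomalies. They compared an exponential regression with an artificial neural network (ANN) on 47 cases. The network was preferred on the index of agreement (WI) of Willmott (1981, 1982), on the percentage error of prediction (PE) and on the prediction yields. Other machine learning methods have since been applied to the northeast monsoon (e.g. Dash *et al*, 2019).

Both models of CCJ were built around squared error and then ranked by WI. A forecast built for one score need not be best for another (Gneiting, 2011). We therefore ask how far WI can be raised with the same predictors, and by which forecast. The answer bounds every method that uses those predictors.

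Section 1.1 reviews what is known about this question, and Section 2 examines the structure of the index. Section 3 improves the regression model. Section 4 finds the optimal output layer of a network. Section 5 derives the best of all forecasts and assesses the others against it. Section 6 concludes.

### 1.1 The index of agreement in prediction – a brief overview

Legates and McCabe (1999) discussed the limitations of goodness-of-fit measures in hydroclimatology, including WI. The closest work to ours is that of Tyralis and Papacharalampous (2025). They proved that the best *constant* forecasts are the mean plus or minus one standard deviation. They stated the fitting of the line ax + b under WI as an open problem (their Section 3.1.4), and solved it for a modified index instead.

Stretching regression anomalies is an old device, known as inflation (Klein *et al*, 1959). Inflation to the observed variance gives the best linear predictor under the concordance correlation (Bottai *et al*, 2022; Kim *et al*, 2023) and under the Kling–Gupta efficiency (Tyralis and Papacharalampous, 2026). We claim no novelty for inflation itself. We prove the sharp gain that it guarantees in WI, and show that the optimum for WI is in general a different forecast.

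Two techniques are borrowed. A ratio is maximized through a parametric difference, as in Dinkelbach (1967). Absolute values are removed by listing sign patterns, as Markopoulos *et al* (2014) did for L₁ principal components.

## 2. Structure of the index

The symbol E denotes either the average over N cases or the expectation for a new case. We write ⟨U,W⟩ = E(UW), ‖U‖² = E(U²) and u₊ = max(u,0), u₋ = max(−u,0). All variables have finite second moments, and sgn(0) = 1.

Let O be the observed rainfall, with mean μ and standard deviation σ > 0, and let P be a forecast. Their anomalies are Y = O − μ and Z = P − μ. The index is

$$\mathrm{WI}(Z)=1-\frac{\|Z-Y\|^2}{\||Z|+|Y|\|^2}.\tag{1}$$

Since (|z|+|y|)² − (z−y)² = 4(zy)₊, the odds of the index are, for Z ≠ Y,

$$\omega(Z):=\frac{\mathrm{WI}(Z)}{1-\mathrm{WI}(Z)}=\frac{4E(ZY)_+}{\|Z-Y\|^2}=\frac{2\langle Z,Y\rangle+2\langle|Z|,|Y|\rangle}{\|Z-Y\|^2}.\tag{2}$$

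Maximizing WI is the same as maximizing ω. The following lemma is used for this in Sections 4 and 5.

**Lemma.** Let m and h ≠ 0 belong to a real inner product space, and let V > 0. Put B = ⟨m,h⟩, G = ‖h‖² and

$$\Omega=\frac{B+\sqrt{B^2+GV}}{V}>0.\tag{3}$$

Then for every Z,

$$\Omega\,(V+\|Z-m\|^2)-2\langle Z,h\rangle=\Omega\,\|Z-m-h/\Omega\|^2.\tag{4}$$

Hence 2⟨Z,h⟩/(V+‖Z−m‖²) has maximum Ω, attained only at Z = m + h/Ω. This maximizer has ‖Z‖² = ‖m‖² + V.

*Proof.* The number Ω solves V = 2B/Ω + G/Ω². On expanding, the left side of (4) exceeds the right side by ΩV − 2B − G/Ω = 0. Also ‖m + h/Ω‖² = ‖m‖² + 2B/Ω + G/Ω² = ‖m‖² + V. ∎

For h = 0 the maximum is zero, in agreement with formula (3).

## 3. Improvement of the non-linear regression model

Define the slope of a forecast as β = ⟨Z,Y⟩/‖Z‖². A least-squares fit has β = 1 whenever its family is closed under shifting and rescaling, because the residual is then orthogonal to the constants and to P. The conditional mean also has β = 1.

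**Theorem 1.** Let Z ≠ Y have slope β > 0 and odds ω. For θ ≥ 1 put c = (θ−1)(θ+1−2β)₊/(4β). Then

$$\|\theta Z-Y\|^2\le(1+c\omega)\|Z-Y\|^2,\qquad \omega(\theta Z)\ge\frac{\theta\omega}{1+c\omega}.\tag{5}$$

If β ≥ 1, the factor θ = √(1+4/ω), which depends on the reported index alone, gives

$$\omega(\theta Z)\ge\frac{\omega+\sqrt{\omega^2+4\omega}}{2}>\omega.\tag{6}$$

*Proof.* Expansion gives

$$\|\theta Z-Y\|^2=\|Z-Y\|^2+(\theta-1)(\theta+1-2\beta)\|Z\|^2.$$

By (2), ω‖Z−Y‖² = 4E(ZY)₊ ≥ 4β‖Z‖². This proves the first inequality in (5). The numerator of (2) is multiplied by θ, which proves the second.

If β ≥ 1, then c ≤ (θ−1)²/4. With ω = 4/(θ²−1) we get 1 + cω ≤ 2θ/(θ+1). So ω(θZ) ≥ ω(θ+1)/2, which is (6). ∎

Section 5 shows that no other use of the predictors can guarantee more than (6).

We now apply the theorem to the regression of CCJ,

$$P=\sum_{j=1}^{6}a_j\exp(b_jx_j).$$

CCJ fitted it by the Levenberg–Marquardt algorithm and describe no withheld cases. They report WI = 0.672, PE = 100 E|O−P|/μ = 30.96, a₄ = 4.730 and b₄ = 0.001. The predictor x₄ is the November tropical SST anomaly in °C.

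**Corollary.** Suppose that this fit is a stationary point of the squared error over the scored cases, and that |x₄| ≤ 5 °C. Then the forecast

$$P'=\mu+1.6\,(P-\mu)\tag{7}$$

has WI ≥ 0.734 on those cases. Its root mean squared error exceeds that of P by less than 9%.

*Proof.* Allowing for rounding, 0.6715 ≤ WI ≤ 0.6725, so 2.0441 ≤ ω ≤ 2.0535. Let R = O − P and A = E|R|, so that A ≥ 0.309μ. We first show that β is close to 1.

Stationarity in the a_j gives ⟨R,P⟩ = 0. Since Y = Z + R,

$$\beta-1=\frac{\langle R,Z\rangle}{\|Z\|^2}=-\frac{\mu\,ER}{\|Z\|^2}.$$

If the fit includes a free constant, then ER = 0 and β = 1. In any case, put u = b₄x₄, so that |u| ≤ 0.0075. Stationarity in a₄ and b₄ gives ⟨R,(1−u)eᵘ⟩ = 0. Moreover,

$$|1-(1-u)e^u|=\Big|\int_0^u ve^v\,dv\Big|\le\tfrac12u^2e^{|u|}<3\times10^{-5}.$$

Hence |ER| ≤ 3×10⁻⁵A.

By (2) and the Cauchy–Schwarz inequality, 2.04‖R‖² ≤ 4‖Z‖(‖Z‖+‖R‖). This forces ‖Z‖ ≥ 0.37‖R‖ ≥ 0.37A. Therefore

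$$|\beta-1|\le\frac{3\times10^{-5}}{0.37^2\times0.309}<0.001.$$

With θ = 1.6 and β ≥ 0.999 we have c ≤ 0.0904. The lower bound in (5) increases with ω, so

$$\omega(1.6Z)\ge\frac{1.6\times2.0441}{1+0.0904\times2.0441}>2.76.$$

Thus WI > 2.76/3.76 > 0.734. Finally, √(1+0.0904×2.0535) < 1.09. ∎

Under this hypothesis, a rescaling that adds no information carries the regression past the published value 0.724 of the network. The published gap in WI therefore does not by itself show that the network extracts more from the predictors.

Exact convergence is not essential, since β ≥ 0.94 is enough to pass 0.724. The network can be stretched in the same way, and its index then reaches at least 0.772 if its slope is at least 1. That slope was not published. Table 1 collects the bounds.

## 4. Artificial neural network model with an optimal output layer

In this section E averages over N cases. Let 𝒱 be the p-dimensional space spanned by the constant and some fixed features. These may be the predictors, the hidden-node outputs of a trained network, or the forecasts of competing models.

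Let H be the orthogonal projection onto 𝒱. Put m = HY, the least-squares fit, and V = ‖Y−m‖². If V = 0, then m already has WI = 1, so we assume V > 0.

Let 𝓔 be the set of sign patterns ε ∈ {−1,1}ᴺ of those members of 𝒱 that have no zero entry. For ε ∈ 𝓔 put

$$h_\varepsilon=H(Y+\varepsilon|Y|),$$

where the product is taken case by case. Let Ω_ε be given by (3) with h = h_ε.

**Theorem 2.** The largest odds attainable in 𝒱 are

$$\omega_{\mathcal V}=\max_{\varepsilon\in\mathcal E}\Omega_\varepsilon .$$

The optimal forecasts are exactly

$$P=\mu+m+h_\varepsilon/\omega_{\mathcal V},\qquad\text{where }\varepsilon\in\mathcal E\text{ and }\Omega_\varepsilon=\omega_{\mathcal V}.\tag{8}$$

Each of them has ‖P−μ‖ = σ.

*Proof.* For Z ∈ 𝒱 we have ‖Z−Y‖² = V + ‖Z−m‖². For every ε,

$$\langle Z,Y\rangle+\langle|Z|,|Y|\rangle\ge\langle Z,Y+\varepsilon|Y|\rangle=\langle Z,h_\varepsilon\rangle .$$

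Equality holds if ε_iZ_i = |Z_i| for all i. Such a pattern exists in 𝓔, because adding a sufficiently small positive constant to Z removes its zeros and keeps its other signs. Consequently

$$\omega(Z)=\max_{\varepsilon\in\mathcal E}\frac{2\langle Z,h_\varepsilon\rangle}{V+\|Z-m\|^2}.$$

We maximize over Z, exchange the two maxima and apply the Lemma. The maximum is positive, because a nonzero constant Z has positive odds. So h_ε ≠ 0 for each maximizing pattern, and the Lemma identifies its unique maximizer. Finally, ‖m‖² + V = σ². ∎

The patterns in 𝓔 correspond to the regions into which N hyperplanes through the origin divide ℝᵖ. There are at most $2\sum_{j=0}^{p-1}\binom{N-1}{j}$ of them (Cover, 1965), and for fixed p they can be listed in polynomial time (Avis and Fukuda, 1996).

For the 47 cases of CCJ, take as features the outputs of their two models. Then p ≤ 3 and at most 2164 patterns need to be examined. Both models lie in 𝒱, so (8) scores at least as well as either, with no hypothesis on their training. It scores strictly better than the network unless the network's anomalies happen to have norm exactly σ.

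**One predictor.** This is the case posed by Tyralis and Papacharalampous (2025). Standardize the predictor to ξ, with mean 0 and variance 1. Put k = ⟨ξ,Y⟩, so that m = kξ and V = σ² − k².

The patterns are ε_i = ±sgn(ξ_i − τ), where the threshold τ differs from all the ξ_i. There are at most 2N of them. For each, put

$$u=E(\varepsilon|Y|),\qquad w=k+E(\varepsilon|Y|\xi).$$

Then h_ε = u + wξ, and (3) and (8) become

$$\Omega_\varepsilon=\frac{kw+\sqrt{\sigma^2w^2+Vu^2}}{V},\qquad P=\mu+\frac{u}{\Omega_\varepsilon}+\Big(k+\frac{w}{\Omega_\varepsilon}\Big)\xi .\tag{9}$$

The optimal line is the one with the largest Ω_ε. After sorting ξ, all the values of u and w follow from cumulative sums. The global optimum therefore costs O(N log N) operations.

When p is unrestricted, no efficient formula can be expected.

**Theorem 3.** Given rational data, it is NP-hard to decide whether some linear model with an intercept attains WI ≥ 1/2.

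*Proof.* We use the partition problem, which is NP-complete (Karp, 1972). It asks whether given positive integers w₁,…,w_n can be given signs so that they sum to zero.

Take 2n+1 cases. For each j there is a pair of cases with Y = w_j and Y = −w_j, and one last case has Y = 0. Let the feature F_j equal 1 on the jth pair, 1/n on the last case and 0 elsewhere. The features sum to 1, so their span contains the intercept. Each feature is orthogonal to Y.

For Z = Σ t_jF_j we therefore have ‖Z−Y‖² = ‖Z‖² + ‖Y‖², and (1) gives

$$\mathrm{WI}(Z)=\frac12-\frac{\||Z|-|Y|\|^2}{2\,\||Z|+|Y|\|^2}.$$

So WI ≥ 1/2 exactly when |Z| = |Y| in every case. This means that |t_j| = w_j for all j and Σ t_j = 0, which is a partition. ∎

## 5. Statistical assessment of the predictions

Now let E be the expectation for a new case with predictor vector X. Every square-integrable function of X is admitted as a forecast. Put

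$$m=E(Y\mid X),\qquad s=E(|Y|\mid X),\qquad g=|m|+s,$$

$$V=\|Y-m\|^2,\qquad B=E(|m|g),\qquad G=E(g^2).$$

Assume V > 0, and note that G > 0. Let Ω be given by (3), and put δ = Ω/(1+Ω) and t\* = 1/Ω. For t ≥ 0 define

$$Z_t=m+t\,\mathrm{sgn}(m)\,(|m|+s),\qquad Z^*=Z_{t^*}.\tag{10}$$

**Theorem 4.**

(a) The largest attainable index is δ, and Z\* attains it. For every forecast Z,

$$\delta-\mathrm{WI}(Z)=\frac{\delta\,\||Z|-|Z^*|\|^2+4E(Zm)_-}{\||Z|+|Y|\|^2}.\tag{11}$$

(b) For 0 ≤ t ≤ t\*, the forecast Z_t has mean squared error V + t²G and odds 2(B+tG)/(V+t²G). No forecast with equal or smaller mean squared error has a larger index.

(c) With r = ‖m‖/σ,

$$\frac{2r}{1+r}\le\delta\le\frac{1+r}{2},$$

and both bounds are attained for each 0 < r < 1.

*Proof.* (a) Put h = sgn(m)g and Z′ = sgn(m)|Z|. Then ⟨m,h⟩ = B, ‖h‖² = G and Z\* = m + h/Ω. Also Z′m = Zm + 2(Zm)₋. Conditioning on X gives

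$$\|Z-Y\|^2=V+\|Z'-m\|^2+4E(Zm)_-,$$

$$4E(ZY)_+=2E(Zm+|Z|s)=2\langle Z',h\rangle-4E(Zm)_- .$$

By (4),

$$\Omega\|Z-Y\|^2-4E(ZY)_+=\Omega\|Z'-Z^*\|^2+4(1+\Omega)E(Zm)_- .$$

Divide by 1+Ω. The left side becomes (δ − WI(Z))‖|Z|+|Y|‖². On the right, ‖Z′−Z\*‖ = ‖|Z|−|Z\*|‖, because Z′ and Z\* have the same sign. This proves (11). Its right side is nonnegative and vanishes at Z\*.

(b) Write ‖Z−m‖ = τ√G, so that the mean squared error is V + τ²G. By the Cauchy–Schwarz inequality,

$$E(Zm+|Z|s)\le E(|Z|g)\le B+\tau G .$$

Equality holds for Z_τ. Hence ω(Z) ≤ ψ(τ) := 2(B+τG)/(V+τ²G), again with equality for Z_τ. The derivative of ψ has the sign of V − 2Bτ − Gτ². This expression decreases in τ ≥ 0 and vanishes at t\*, so ψ increases on [0,t\*].

(c) Take σ = 1, so that V = 1 − r². From |m| ≤ s and ‖s‖ ≤ 1 we obtain

$$2r^2\le B\le r(1+r),\qquad 4r^2\le G\le(1+r)^2 .$$

Expression (3) increases in B and in G. So 2r/(1−r) ≤ Ω ≤ (1+r)/(1−r), which is the claim.

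For equality, let X = ±1 with equal probability. The upper bound is attained when Y = ±1 and m = rX. The lower bound is attained when Y = X/r with probability r² and Y = 0 otherwise, the choice being independent of X. ∎

The last example also shows that Theorem 1 is sharp. There the conditional mean has odds ω = 4r²/(1−r²), which can be any positive number. The right side of (6) equals 2r/(1−r), which is the optimum over all forecasts.

Theorem 4 has several consequences for the comparison of rainfall models.

- **Least squares is never optimal.** Since t\* > 0, even the exact conditional mean is strictly beaten. By (b), a small t raises the odds at first order, while the mean squared error rises only at second order.
- **Inflation is in general not optimal.** By (11), the inflated mean m/r (for r > 0) is optimal only if s is proportional to |m|.
- **The optimal forecast avoids the normal value.** It satisfies |Z\*| ≥ t\*s. Suppose that X has connected support, that s is bounded away from zero and that m takes both signs with positive probability. Then no continuous function of X attains δ. This excludes both the exponential regression and the sigmoid network.
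- **The constant case is recovered.** If X is independent of Y, then δ = E|Y|/(σ+E|Y|), attained at μ ± σ. This is the result of Tyralis and Papacharalampous (2025).

For jointly normal X and Y with σ = 1, everything is explicit. Standard normal variables with correlation ρ have mean absolute product

$$\kappa(\rho)=\frac2\pi\big(\sqrt{1-\rho^2}+\rho\arcsin\rho\big)$$

(Nabeya, 1951). Two copies of Y that are independent given X have correlation r². Hence E(s²) = κ(r²), while E(|m|s) = rκ(r). It follows that

$$B=r^2+r\kappa(r),\qquad G=r^2+2r\kappa(r)+\kappa(r^2).$$

Table 2 evaluates the resulting indices. The advantage over inflation is largest where predictability is weak.

It remains to show that (10) can be learned. Both m and s are conditional means, so they can be estimated by two ordinary least-squares networks, one trained on the anomaly and one on its absolute value.

**Theorem 5.** Fix estimates $\hat\mu$, $\hat m$, $\hat s\ge0$ and $\hat t\ge0$ obtained from training data. Form $\hat Z$ from them by (10), and put

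$$\eta=(1+\hat t)\|\hat m-m\|+\hat t\,\|\hat s-s\|+|\hat t-t^*|\sqrt G .$$

For a new case, the index of the forecast $\hat\mu+\hat Z$ is at least

$$\delta-\frac{\eta^2+4(\sigma+\eta)\|\hat m-m\|}{\sigma^2}-\frac{4|\hat\mu-\mu|}{\sigma}.\tag{12}$$

*Proof.* The triangle inequality gives $\||\hat Z|-|Z^*|\|\le\eta$. By the Lemma, ‖Z\*‖ = σ, so $\|\hat Z\|\le\sigma+\eta$. Wherever $\hat Zm<0$ we have $|m|\le|\hat m-m|$. Therefore $E(\hat Zm)_-\le(\sigma+\eta)\|\hat m-m\|$. The denominator of (11) is at least σ², which yields the middle term of (12).

Next, write 1 − WI = (a/b)², where a = ‖Z−Y‖ and b = ‖|Z|+|Y|‖. Always a ≤ b and b ≥ σ. Shifting Z by $\Delta=\hat\mu-\mu$ changes each of a and b by at most |Δ|. It thus changes a/b by at most 2|Δ|/σ, and (a/b)² by at most 4|Δ|/σ. ∎

The constant t\* is a continuous function of B, G and V through (3). Consistent estimates of μ and of these three moments, together with mean-square consistent estimates of m and s, therefore bring the out-of-sample index to the optimum δ.

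## 6. Conclusion

The present paper has determined the best forecast under the index by which CCJ ranked their winter monsoon models. Any least-squares forecast can be improved by an explicit amount, and the guarantee is sharp. The best linear model or output layer is given by (8), and by (9) for a single predictor. The best of all forecasts is given by (10). No method using the same predictors can exceed it in the population index.

The limits of these results should be stated. The rainfall data were not reanalyzed. The value 0.734 is a bound deduced from published statistics. It refers to the fitted cases and rests on the convergence hypothesis of the Corollary, which could not be checked. Theorems 4 and 5 concern a fixed distribution, so a changing climate is not covered. The forecasts are not constrained to be nonnegative.

No improvement is claimed in PE, in the prediction yields or in physical predictability. A gain in WI over the conditional mean is paid for in mean squared error, at the rate given in Theorem 4(b). Future comparisons by WI should therefore optimize every competing model for that index, and then score the models on withheld years.

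**References**

Avis, D. and Fukuda, K., 1996, Reverse search for enumeration, *Discrete Applied Mathematics*, **65**, 21–46.

Bottai, M., Kim, T., Lieberman, B., Luta, G. and Peña, E., 2022, On optimal correlation-based prediction, *The American Statistician*, **76**, 313–321.

Chattopadhyay, G., Chattopadhyay, S. and Jain, R., 2010, Multivariate forecast of winter monsoon rainfall in India using SST anomaly as a predictor: Neurocomputing and statistical approaches, *Comptes Rendus Geoscience*, **342**, 755–765. (Figures are quoted from the 2009 arXiv version.)

Cover, T.M., 1965, Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition, *IEEE Transactions on Electronic Computers*, **EC-14**, 326–334.

Dash, Y., Mishra, S.K. and Panigrahi, B.K., 2019, Predictability assessment of northeast monsoon rainfall in India using sea surface temperature anomaly through statistical and machine learning techniques, *Environmetrics*, **30**, e2533.

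Dinkelbach, W., 1967, On nonlinear fractional programming, *Management Science*, **13**, 492–498.

Gneiting, T., 2011, Making and evaluating point forecasts, *Journal of the American Statistical Association*, **106**, 746–762.

Karp, R.M., 1972, Reducibility among combinatorial problems, in *Complexity of Computer Computations*, Plenum, New York, 85–103.

Kim, T., Luta, G., Bottai, M., Chaussé, P., Doros, G. and Peña, E.A., 2023, Maximum agreement linear prediction via the concordance correlation coefficient, arXiv:2304.04221.

Klein, W.H., Lewis, B.M. and Enger, I., 1959, Objective prediction of five-day mean temperatures during winter, *Journal of Meteorology*, **16**, 672–682.

Legates, D.R. and McCabe, G.J., 1999, Evaluating the use of "goodness-of-fit" measures in hydrologic and hydroclimatic model validation, *Water Resources Research*, **35**, 233–241.

Markopoulos, P.P., Karystinos, G.N. and Pados, D.A., 2014, Optimal algorithms for L₁-subspace signal processing, arXiv:1405.6785.

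Nabeya, S., 1951, Absolute moments in 2-dimensional normal distribution, *Annals of the Institute of Statistical Mathematics*, **3**, 2–6.

Tyralis, H. and Papacharalampous, G., 2025, Loss functions arising from the index of agreement, arXiv:2510.14714.

Tyralis, H. and Papacharalampous, G., 2026, Kling-Gupta linear regression, arXiv:2606.09391.

Willmott, C.J., 1981, On the validation of models, *Physical Geography*, **2**, 184–194.

Willmott, C.J., 1982, Some comments on the evaluation of model performance, *Bulletin of the American Meteorological Society*, **63**, 1309–1313.

**Table 1.** Lower bounds from (5) for the models of CCJ after the stretch (7). Each published index is taken at the lower end of its rounding interval.

| Model | Published WI | Condition on the slope | Guaranteed WI |
|---|---|---|---|
| Regression | 0.672 | β ≥ 0.999 (implied by the hypothesis of the Corollary) | 0.734 |
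| Regression | 0.672 | β ≥ 0.94 | 0.725 |
| ANN | 0.724 | β ≥ 1 | 0.772 |
| ANN | 0.724 | β ≥ 0.90 | 0.756 |
| ANN | 0.724 | β ≥ 0.75 | 0.726 |

**Table 2.** Population index for jointly normal variables with multiple correlation r, evaluated from (2) and (3). The inflated mean is also the optimal linear predictor under the concordance correlation and the Kling–Gupta efficiency.

| r | Conditional mean m | Inflated mean m/r | Optimal forecast Z\* |
|---|---|---|---|
| 0.2 | 0.261 | 0.515 | 0.541 |
| 0.4 | 0.509 | 0.645 | 0.654 |
| 0.6 | 0.718 | 0.772 | 0.774 |
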